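\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbf Z}}
\def\kk{{\mathbf k}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\bB{{\mathbb B}}
\def\bE{{\mathbb E}}
\def\bF{{\mathbb F}}
\def\bI{{\mathbb I}}
\def\bL{{\mathbb L}}
\def\bN{{\mathbb N}}
\def\bV{{\mathbb V}}
\def\Res{\operatorname{Res}}
\def\Hom{\operatorname{Hom}}
\def\Ver{\operatorname{Ver}}
\begin{document}
\title{Differential eigenforms attached to $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium attached $\delta$-modular eigenforms to newforms of weight $2$, for large primes $p$. We show that every $p$-adic eigenform of integral weight killed by $U$ lifts to a $\delta$-eigenform, regular on the supersingular disks, provided one allows uniform limits of $\delta$-modular forms. This applies to newforms of all weights, at all primes $p\geq 5$ including those dividing the level, and to eigenforms that are not classical. It accounts for all systems of eigenvalues in the completed spaces.
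\end{abstract}
\maketitle

\section{Introduction}

A $\delta$-modular form of order $r$, in the sense of Buium \cite{difmod}, is a homogeneous function of elliptic curves over $R=\hat\Z_p^{ur}$, given by a restricted power series in the coefficients of the curve, their first $r$ Fermat quotients, and the inverse of the discriminant. Unlike the $p$-adic modular forms of Serre and Katz, these functions are defined on curves with supersingular reduction. They carry Hecke operators and have $\delta$-Fourier expansions in variables $q,q',q'',\dots$.

In \cite{eigen} Buium attached $\delta$-eigenforms $f^\sharp$ of weight $0$ and order $2$ to each newform $f=\sum a_nq^n$ of weight $2$ and each sufficiently large $p$. If $f$ is on $\Gamma_0(N)$, has rational coefficients and has no CM, then
\[f^\sharp(q,0,0)=f^{(-1)}(q):=\sum_{p\nmid n}\frac{a_n}{n}q^n.\]
So the $p$-adic eigenform $f^{(-1)}$, which is singular at the supersingular points, lifts to a $\delta$-eigenform which is regular there. Buium asked for an extension to higher weight. Two later papers are closest to ours. Buium and Saha \cite{BS} related eigenforms to $\delta$-eigenseries modulo $p$. In \cite{modp} Buium attached forms of order $2$, defined away from the supersingular locus, to newforms mod $p$ of weight between $3$ and $p$.

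We prove that {\it every} $p$-adic eigenform $g=\sum_{p\nmid n}a_nq^n$ of integral weight lifts to an eigenform $g^\sharp$ which is regular on the supersingular disks. No abelian variety or motive need be attached to $g$. The price is that $g^\sharp$ is a uniform limit of $\delta$-modular forms of growing orders. We show that no fixed order would suffice.

The idea is to apply to $g$ a differential operator of infinite order which commutes with the Hecke operators and removes the poles. This is easy modulo a fixed power of $p$; the difficulty is to pass to the limit. We first prove a reciprocity law for the Laurent expansions of $g$ at the supersingular points, by checking it on classical forms and using their density. It implies that these expansions lie in a saturated lattice. We then show that every equivariant polar part on such a lattice can be cancelled. The way we evaluate forms at supersingular points follows Serre \cite{serre} and Howe \cite{howe}. Our analysis of the kernel of $U$ is modelled on that of Cherbonnier and Colmez \cite{CC}, and the lattice is analogous to Colmez's $D^\natural\boxtimes{\mathbf P}^1$ \cite{colmez}.

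The paper is organized as follows. Section 2 states the main theorem and Section 3 recalls the results we use. Section 4 proves the reciprocity law. Section 5 studies the differential operators, and Section 6 completes the proof. Section 7 contains a converse and shows that the order cannot be bounded.

\section{Main concepts}

\subsection{$\delta$-rings}
Fix a prime $p\geq5$ and an integer $N>4$ prime to $p$. Let $\kk=R/pR$. Let $\cO$ be the ring of integers of a finite extension of $R[1/p]$, with uniformizer $\varpi$. A hat denotes $p$-adic completion, and a bar denotes reduction modulo $p$ (or $\varpi$, for $\cO$-modules).

Our $\delta$-rings are complete torsion free $R$-algebras with a lift $\phi$ of Frobenius. We write $x^\phi=\phi(x)=x^p+p\delta x$, and set $R\{x\}=R[x,\delta x,\dots]^\wedge$ and $\cO\{x\}=\cO\otimes R\{x\}$. The {\it Witt components} $x_0=x,x_1,\dots$ of $x$ are defined by $x^{\phi^m}=\sum_jp^jx_j^{p^{m-j}}$. They give a homomorphism from any $\delta$-ring to the Witt vectors of its reduction, compatible with Frobenius. The reduction of $R\{x\}$ is $\kk[x_\bullet]=\kk[x_0,x_1,\dots]$.

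\subsection{$\delta$-modular forms of infinite order}
The references here are \cite{difmod,eigen}. Let $Y=Y_1(N)$, with level structures taken to be embeddings $\alpha:\mu_N\to E$. For $\kappa\in\Z$, the module $M^r(\kappa)=M^r(\Gamma_1(N),R,\kappa)$ consists of the sections of $\omega^\kappa$ on the $p$-jet space $J^r(Y)$. Set
\[\hat M(\kappa):=\cO\otimes_R\Big(\bigcup_rM^r(\kappa)\Big)^\wedge.\]
Its elements are the uniform limits of $\delta$-modular forms, viewed as functions of triples $(E/R,\alpha,\omega)$. The operators $T(l)$, $l\nmid Np$, extend to $\hat M(\kappa)$, and a nonzero common eigenvector is called a {\it $\delta$-eigenform}. The $\delta$-Fourier expansion embeds $\hat M(\kappa)$ into $\cO((q))[q',q'',\dots]^\wedge$, where $q'=\delta q$ and so on. This ring contains
\[\Psi=\frac1p\log\Big(1+p\frac{q'}{q^p}\Big).\]

\subsection{$p$-adic eigenforms}
Let $\bV(\kappa)$ be the $\cO$-module of $p$-adic modular forms of weight $\kappa$ on $\Gamma_1(N)$, holomorphic at the cusps \cite{katz}. No overconvergence is assumed. It carries the usual operators $U$ and $T_n$, $p\nmid n$, with $T_l=l^{\kappa-1}T(l)$ for primes $l\nmid Np$. A {\it depleted eigenform} is a form
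\[g=\sum_{p\nmid n}a_nq^n\in\bV(\kappa),\qquad a_1=1,\]
which is an eigenvector of all these $T_n$ and has a character $\epsilon$ modulo $N$.

\subsection{The forms $g^\sharp$}

\begin{theorem}\label{main}
Let $g=\sum a_nq^n$ be a depleted eigenform of weight $\kappa\in\Z$. Then there exists $g^\sharp\in\hat M(\kappa)$ such that

1) $g^\sharp$ is a $\delta$-eigenform with the same eigenvalues as $g$,

2) $g^\sharp(q,0,0,\dots)=g(q)$,

3) for suitable $h_+,h_-\in\cO\{x\}$ the $\delta$-Fourier expansion of $g^\sharp$ is
\begin{equation}\label{exp}
\sum_{p\nmid n}a_n\big(h_+(n\Psi)\,q^n+h_-(n\Psi)\,q^{pn}\big).
\end{equation}
Moreover there are infinitely many such forms whose reductions modulo $\varpi$ are linearly independent.
\end{theorem}

\begin{corollary}
Let $f=\sum a_nq^n$ be a newform of any weight $k$ on $\Gamma_1(Np^m)$, $m\geq0$, with character $\epsilon_N\epsilon_p$ and coefficients in $\cO$. Let $\kappa\in\{0,1\}$ satisfy $(-1)^\kappa=\epsilon_N(-1)$. Enlarging $\cO$, choose a character $\psi$ of $\Z_p^\times$ with $\psi(z)^2=z^{\kappa-k}\epsilon_p(z)^{-1}$. Then there is a $\delta$-eigenform $f^\sharp\in\hat M(\kappa)$ with
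\[T(l)f^\sharp=l^{1-\kappa}\psi(l)a_lf^\sharp,\qquad f^\sharp(q,0,0,\dots)=\sum_{p\nmid n}\psi(n)a_nq^n.\]
\end{corollary}

Indeed the last series is a depleted eigenform of weight $\kappa$; cf. \cite[Chapter III]{gouvea}.

\begin{remark}
1) If $k$ is even and $\epsilon_p=1$ one can take $\psi(z)=z^{-k/2}$. Then $f^\sharp$ has weight $0$ and, in the language of \cite{eigen}, belongs to $f$ with exponent $1-k/2$. For $k=2$ it lifts $f^{(-1)}$.

2) The same twisting applies to $p$-adic eigenforms of non-integral weight, for instance to all members of Hida and Coleman families.

3) Buium's forms have order $2$ and vanish at the cusps. We claim neither property for $g^\sharp$. We also do not know whether $g\mapsto g^\sharp$ can be chosen to come from a continuous linear map on the whole kernel of $U$.
\end{remark}

\section{Review of Katz, Coleman and Gross--Keating}

\subsection{The Igusa tower}
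The references are \cite{katz,katzL,gouvea}. Let $\bV$ be the ring of the $\Z_p^\times$-cover of the ordinary locus of $\hat Y$ which classifies isomorphisms $\hat E\simeq\hat{\mathbf G}_m$. We view forms as functions on this cover by evaluating them at the canonical differential $\omega_{can}$. Let $\xi$ be the Kodaira--Spencer image of $\omega_{can}^2$, and $\theta$ the dual derivation. Their expansions are $dq/q$ and $q\,d/dq$, and $\theta$ raises weights by $2$.

The operators $\binom\theta j$ preserve $\bV$, hence form a basis of the differential operators (with divided powers) on $\bar\bV$. Thus $e(\theta)$ makes sense for any continuous function $e$ on $\Z_p$. The linear operator $V:q\mapsto q^p$ comes from division by the canonical subgroup, and $pU$ is the trace of $V$. One has $UV=1$, $VU=1_{p\Z_p}(\theta)$ and $\theta V=pV\theta$.

Let $\Phi$ be the crystalline Frobenius and $f^r(\omega)=p^{-1}\langle\omega,\Phi^r\omega\rangle$. This is a $\delta$-modular form of weight $-1-\phi^r$. For the appropriate sign of the cup product, $f^1(\omega_{can})$ has expansion $\Psi$, and we denote it by $\Psi$. By \cite{barcau} (cf. \cite[Section 6]{eigen}) and the expansion principle,
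\begin{equation}\label{psi}
f^2(\omega_{can})=\Psi^\phi+p\Psi,\qquad d\Psi=p^{-1}\phi^*\xi-\xi.
\end{equation}

\begin{theorem}\label{coleman}
(Coleman \cite[\S\S4--5]{coleman}) For $k>2$, $\theta^{k-1}$ is induced by a differential operator $\omega^{2-k}\to\omega^k$ on the generic fibre of $Y$. Its cokernel on overconvergent forms is finite dimensional.
\end{theorem}

Locally this operator is the $(k-1)$-st derivative with respect to a ratio of periods. It is self-adjoint up to sign. It is surjective on every residue disk, because the Gauss--Manin connection is trivial there.

\subsection{The supersingular disks}
Let $\cG_0$ be the $p$-divisible group of a supersingular curve over ${\mathbf F}_p$, and $\Pi$ its Frobenius endomorphism. Its universal deformation lives over $\Z_p[[u]]$. We choose an invariant differential $\omega_0$ generating $\omega$, let $u$ lift the Hasse invariant, and extend scalars to $R$.

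The group $G=\operatorname{Aut}(\cG_{0,\kk})$ is the unit group of the maximal order in the quaternion division algebra over ${\mathbf Q}_p$. Put $\gamma^{(p)}=\Pi\gamma\Pi^{-1}$, and let $G^1$ be the subgroup of reduced norm one. Fix a cyclic subgroup $\Delta$ of order $p^2-1$ on which $\zeta^{(p)}=\zeta^p$. It acts on $u$ modulo $(p,u^2)$ by a character of order $p+1$.

\begin{theorem}\label{GK}
(Gross \cite{gross}, Keating \cite{keating}) Suppose $\gamma\in G$ generates the order of conductor $p^n$ in a quadratic extension of ${\mathbf Q}_p$. Then the order of vanishing of $\gamma u-u$ in $\kk[[u]]$ is $1+(p+1)\frac{p^n-1}{p-1}$ if the extension is unramified, and this number plus $p^n$ if it is ramified.
\end{theorem}

Let $\cE=R((u))^\wedge$, let $B$ be the $(p,u)$-adic completion of $R\{u\}$, and let $B_{ord}=B[1/u]^\wedge$. Let $\bI$ and $\bB$ be the rings of the Igusa towers over $\cE$ and $B_{ord}$. Write $\omega_{can}=\rho\,\omega_0$, so that $\rho^{p-1}\equiv u$ mod $p$. The weight $\kappa$ parts of $\bI$ and $\bB$ are $\rho^{-\kappa}\cE$ and $\rho^{-\kappa}B_{ord}$. The module of {\it polar parts}
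\[Q:=\cO\otimes\big(\rho^{-\kappa}B_{ord}/\rho^{-\kappa}B\big)\]
is torsion free and $\varpi$-adically separated.

The objects $\xi,\theta,\Psi,U,V$ depend only on the $p$-divisible group and its Weil pairing, so they are defined in this local setting. An element $\gamma\in G$ multiplies $\xi$ and $\Psi$ by the same unit, its reduced norm or the inverse according to conventions. Also $\gamma V=V\gamma^{(p)}$.

Let $\cS$ be the set of isomorphism classes of triples $P=(E/\kk,\alpha,E[p^\infty]\simeq\cG_{0,\kk})$. It is a union of finitely many $G$-orbits. The Frobenius twist $P\mapsto P^{(p)}$ satisfies $(\gamma P)^{(p)}=\gamma^{(p)}P^{(p)}$. By the Serre--Tate theorem, $P$ identifies a completed local ring of $Y$ with $R[[u]]$. So a $p$-adic or ordinary $\delta$-modular form $F$ has a {\it Laurent expansion} $F_P$, with $F_{\gamma P}=\gamma F_P$. For $p$-adic forms,
\[(VF)_P=V(F_{P^{(p)}}),\qquad (UF)_{P^{(p)}}=U(F_P).\]
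A limit $F$ of ordinary $\delta$-modular forms of weight $\kappa$ belongs to $\hat M(\kappa)$ if and only if every $F_P$ vanishes in $Q$. This is clear modulo $\varpi$, and follows in general by induction.

\section{A reciprocity law}

Let $\bE_0$ be the kernel of $U$ in $\cO\otimes\rho^{-\kappa}\cE$, with the inverse limit of the $u$-adic topologies modulo $\varpi^m$. Its reduction is
\[\bF=\{z\in\rho^{-\kappa}\kk((u))\ |\ \theta^{p-1}z=z\}.\]
Since $\theta$ is bijective on the kernel of $U$ in $\bI$, we may define, for $y,z\in\bE_0$,
\[[y,z]=\Res_{u=0}(\theta^{1-\kappa}y\cdot z\cdot\xi)\in\cO.\]
Let $\bE=\bE_0\oplus\bE_0$, with elements $z=(z_+,z_-)$, and set
\[\gamma z=(\gamma z_+,\gamma^{(p)}z_-),\qquad \langle y,z\rangle=[y_+,z_+]+\epsilon(p)[y_-,z_-].\]
For $g$ as in Theorem \ref{main} put $\ell(P)=(g_P,g_{P^{(p)}})\in\bE$. Then $\ell(\gamma P)=\gamma\ell(P)$.

\begin{proposition}\label{rec}
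For all $P,P_1\in\cS$ one has $\langle\ell(P),\ell(P_1)\rangle=0$.
\end{proposition}

\begin{proof}
Write $\epsilon$ also for $\epsilon(p)$. First let $f,h$ be classical forms on $\Gamma_1(N)$ of weight $k>2$ and character $\epsilon$, which are eigenvectors of $T_p$ with the same eigenvalue $b$. Then $Uf=bf-\epsilon p^{k-1}Vf$ and
\[f^{[p]}:=(1-VU)f=f-bVf+\epsilon p^{k-1}V^2f.\]
Since $UV=1$, the operator $U$ is invertible on the cokernel in Theorem \ref{coleman}. Hence $\theta^{1-k}f^{[p]}$ is overconvergent, and the weight $k$ pairing can be computed on annuli at the boundary of the disk $|u|<1$.

On such annuli the pairing is defined for all $y,z$ in the image of $\theta^{k-1}$, using any preimage of $y$. It vanishes if $y$ and $z$ extend to the disk. The projection formula for residues gives
\[[Vy,z]=p^{1-k}[y,Uz],\qquad [y,Vz]=p^{1-k}[Uy,z].\]
Let $[\ ,\ ]_j$ denote the pairing of the expansions at $P^{(p^j)}$ and $P_1^{(p^j)}$. Then $[f,h]_j=[Vf,Vh]_j=0$. Setting $r_j=[f,Vh]_j$ we get
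\[r_j=-\epsilon[Vf,h]_{j+1}=\epsilon^2r_{j+2},\]
and, because $Uh^{[p]}=0$,
\[[f^{[p]},h^{[p]}]_j=[f,h^{[p]}]_j=-br_j+\epsilon[Uf,Vh]_{j+1}=b(\epsilon r_{j+1}-r_j).\]
Therefore
\begin{equation}\label{classical}
[f^{[p]},h^{[p]}]_0+\epsilon[f^{[p]},h^{[p]}]_1=0.
\end{equation}

Now fix $m$. There is a classical form $f\equiv g$ mod $p^m$ with character $\epsilon$ and large weight $k\equiv\kappa$ mod $(p-1)p^m$. (Multiply $g$ by a large power of $E_{p-1}$, approximate it to higher precision by a classical form, and project to the $\epsilon$-part.) Consider
\[\Theta_f=\sum_{p\nmid n}q_1^n\,(T_nf)^{[p]}(q_2).\]
This series is symmetric, as its coefficients are $a_1(T_nT_{n'}f)$. Decomposing $f$ under the semisimple operator $T_p$, we see that $\Theta_f$ is a sum of tensors $f_i^{[p]}\otimes h_i^{[p]}$, with $f_i$ and $h_i$ in the same eigenspace of $T_p$. So the bilinear form in Equation \ref{classical} vanishes on $\Theta_f$.

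Let $\Lambda$ be the lattice of those forms $h^{[p]}$, with $h$ classical of weight $k$, whose expansions are integral. Since $\Theta_f$ is integral it lies in $\Lambda\otimes\Lambda$. Modulo $p^m$ the lattice $\Lambda$ maps to $\bV(\kappa)$, the pairings in weights $k$ and $\kappa$ agree, and $\Theta_f$ becomes $g\otimes g$ by the $q$-expansion principle. Hence $\langle\ell(P),\ell(P_1)\rangle\equiv0$ mod $p^m$.
\end{proof}

\begin{lemma}\label{open}
A closed $G$-stable subspace $\bN\subset\bar\bE=\bF\oplus\bF$ whose two projections are nonzero is open.
\end{lemma}

\begin{proof}
Give $\kk((\rho))$ the norm $\|z\|=\max_{0\leq j<p}|\theta^jz|$. It is a $\kk((\rho^p))$-norm, equivalent to the usual absolute value. The group $G$ acts by isometries, and $\theta$ is a bijective isometry of $\ker(\theta^{p-1}-1)$. For $\gamma$ near $1$, Taylor's formula gives
\begin{equation}\label{taylor}
\gamma-1=b\theta+O(|b|^2)
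\end{equation}
in operator norm, where $|b|$ is a constant multiple of $|\gamma u-u|$. Since $\gamma$ commutes with $\theta$, we have $\theta b=O(|b|^2)$. Replacing $b$ by $b-\theta^{p-1}b$, we may assume $b\in\kk((\rho^p))$. So $\gamma-1$ is bijective on $\bF$ and multiplies norms by $|b|$, whenever $b\neq0$.

Let $Z=\gamma_1-1\in\kk[G]$, where $\gamma_1=1+p\zeta$ and $\zeta$ generates $\Delta$. The space $\bF$ is the sum of $p+1$ eigenspaces $\bF_\chi$ for $\Delta$. As $\bF$ is a topological complement to the $p$-th powers, the ball of radius $|u|^j$ in $\bF_\chi$ has codimension $\frac{p-1}{p(p+1)}j+O(1)$ in the unit ball. By Theorem \ref{GK}, the cokernel of $Z^{p^{n-1}}=\gamma_1^{p^{n-1}}-1$ on the unit ball therefore has dimension $p^{n-1}+O(1)$. So the unit ball is free of rank one over $\kk[[Z]]$. The same holds for the second summand, and $\bar\bE_\chi\simeq\kk((Z))^2$.

Next take $\gamma=1+\Pi^{2n+1}$ with $n$ large, and decompose $b\theta=\sum b_\chi\theta$ under conjugation by $\Delta$. By Theorem \ref{GK} its leading term is a multiple of $u^j\cdot u\,d/du$ with $j\equiv\pm1$ mod $p+1$. This term has a character $\chi_0$ of order $p+1$. Put
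\[y=|\Delta|^{-1}\sum_{\zeta\in\Delta}\chi_0(\zeta)^{-1}\zeta\gamma\zeta^{-1}\in\kk[G].\]
Up to $O(|b|^2)$, it acts on the two summands as $b_{\chi_0}\theta$ and $b_{\chi_0^p}\theta$. So it multiplies norms by $|b|$ on the first, and has norm less than $|b|$ on the second. For $y^{(p)}$ the roles are exchanged. Both elements permute the eigenspaces cyclically, so both projections of every $\bN_\chi$ are nonzero.

Suppose the $\kk[[Z]]$-module $\bN_\chi$ had rank one. A power of $Z$ scales both norms by the same factor, so $\|z_-\|/\|z_+\|$ would be bounded below on its nonzero elements. But powers of $y^{p+1}$ make this ratio tend to $0$. So every $\bN_\chi$ has rank two and is open.
\end{proof}

\begin{proposition}\label{lattice}
There is a $G$-stable, linearly compact $\cO$-submodule $\bL\subset\bE$ which contains all $\ell(P)$ and satisfies $\bL\cap\varpi\bE=\varpi\bL$. In particular $\bL/\varpi\bL$ is topologically isomorphic to a closed bounded subspace of $\bar\bE$.
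\end{proposition}

\begin{proof}
Let $\bL_0$ be the closure of the span of the $\ell(P)$. Modulo each $\varpi^m$ the poles of $g$ are bounded, so $\bL_0$ is linearly compact. It is isotropic by Proposition \ref{rec}. Let $\bN_m$ be the image of $\bE\cap\varpi^{-m}\bL_0$ in $\bar\bE$. Then
\[\bN_0\subset\bN_1\subset\dots\subset\bN_0^\perp,\]
and $\bN_0$ is open by Lemma \ref{open}.

The space $\bN_0^\perp$ is bounded. Indeed $\Res(yz\xi)=0$ whenever $z\in\bF$ and $y$ is a $p$-th power. So if $z$ is orthogonal to a given ball in $\bF$, then $\Res(yz\xi)=0$ for all $y$ of weight $2-\kappa$ in a fixed ball, and this bounds $z$.

Hence $\bN_m=\bN_c$ for some $c$ and all $m\geq c$. Set $\bL=\bE\cap\varpi^{-c}\bL_0$. By successive approximation $\bL=\bE\cap\bL_0[1/p]$, which gives the result.
\end{proof}

\section{Invariant differential operators}

\subsection{Symbols}
Let $e=(e_+,e_-)$ be a pair of functions on $\Z_p^\times$, constant on cosets modulo $p^m$, with values in an algebra over $\bV$ or $\bI$. With $\pi_\nu=1_{\nu+p^m\Z_p}(\theta)$, the operator with {\it symbol} $e$ is
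\[D_e(z_+,z_-)=\sum_{\nu\in(\Z/p^m)^\times}\big(e_+(\nu)\,\pi_\nu z_++e_-(\nu)\,V\pi_\nu z_-\big).\]
The definition extends to continuous symbols by passing to limits. For $h\in\cO\{x\}^2$ we write $D_h$ for the operator with symbol $\nu\mapsto h(\nu\Psi)$.

\begin{lemma}\label{Dh}
The function $F=D_h(g,g)$ is a limit of ordinary $\delta$-modular forms of weight $\kappa$. It has expansion \ref{exp} and satisfies $T(l)F=l^{1-\kappa}a_lF$. Moreover $F_P=D_h(\ell(P))$. The map $D_h:\bE\to Q$ is $G$-equivariant and has open kernel modulo each $\varpi^m$.
\end{lemma}

\begin{proof}
Changes of Igusa trivialization, isogenies of degree prime to $p$, and isomorphisms of $p$-divisible groups all multiply $\xi$ and $\Psi$ by the same element of $\Z_p^\times$. So they preserve $\theta\Psi$, and they are compatible with $V$. This gives the weight and all the equivariance assertions. The expansion follows from $\theta q^n=nq^n$. Finally, modulo $\varpi^m$ and for large $j$, multiplying $z_+$ or $z_-$ by $u^{p^j}$ multiplies its contribution by $u^{p^j}$ or $u^{p^{j+1}}$ respectively.
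\end{proof}

The rest of this section is devoted to the following statement.

\begin{proposition}\label{polar}
Let $\bN\subset\bar\bE$ be a closed, bounded, $G$-stable subspace. Every $G$-equivariant linear map $\bN\to\bar Q$ with open kernel is induced by $D_h$ for some $h\in(x_0\kk[x_\bullet])^2$.
\end{proposition}

\subsection{A Galois cover}
Let $B^\square$ be the $(p,u)$-adically complete $\delta$-ring obtained from $B$ by adjoining an invariant differential $\omega$ with $f^1(\omega)=1$. Set $a=f^2(\omega)$. Let $\bB^\square$ and $Q^\square$ be the analogues of $\bB$ and $Q$, and write $\omega_{can}=t\omega$. By Equation \ref{psi},
\begin{equation}\label{ta}
\Psi=t^{1+\phi},\qquad a=t^{\phi-1}+p\,t^{\phi-\phi^2}.
\end{equation}
In particular, modulo $p$, the element $a_0=t_0^{p-1}$ is $u$ times a unit.

\begin{lemma}\label{lang}
Modulo each power of $(p,u)$, the ring $B^\square$ is a faithfully flat ind-\'etale $B$-algebra. Modulo each power of $(p,a)$, it is an ind-\'etale Galois cover of $R\{a\}$ with group $G^1$.
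\end{lemma}

\begin{proof}
Put $F_a=\left(\begin{smallmatrix}0&-1\\p&a\end{smallmatrix}\right)$. The Dieudonn\'e module of $\cG_{0,\kk}$ has a symplectic basis $v_1,v_2$ in which $\Phi$ has matrix $F_0$. For a $\kk$-algebra $\Sigma$, the $\Sigma$-points of $\bar B/u$ are the lifts of $\cG_{0,\Sigma}$ to $W(\Sigma)$. By Grothendieck--Messing theory \cite{messing}, a lift together with a generating differential is a vector $\omega=yv_1+zv_2$, with $y$ a unit and $z\in\Ver W(\Sigma)$. Here $\Ver$ is the Verschiebung. Then $f^1(\omega)\equiv y^{p+1}$ modulo $\Ver W(\Sigma)$, so $f^1(\omega_0)$ is a unit. The first assertion follows, because $\lambda\mapsto\lambda^{1+\phi}$ is a pro-\'etale isogeny of $W^\times$.

Let $\mathbf G(\Sigma)\subset SL_2(W(\Sigma))$ consist of the matrices with lower left entry in $\Ver W(\Sigma)$. The formula $m^*=F_0m^\phi F_0^{-1}$ defines an endomorphism of the connected pro-algebraic group $\mathbf G$, whose square is the $p^2$-Frobenius. If $f^1(\omega)=1$, the matrix $m$ with columns $\omega$ and $p^{-1}\Phi\omega$ lies in $\mathbf G$, and $\Phi$ has matrix $F_a$ in this basis. This says
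\[m^{-1}m^*=\begin{pmatrix}1&0\\-a&1\end{pmatrix},\qquad a\in\Ver W(\Sigma),\]
and every solution arises in this way. By the Lang--Steinberg theorem \cite{steinberg}, the map $m\mapsto m^{-1}m^*$ is a pro-\'etale Galois cover. Its group is the fixed group of $*$, which is $G^1$. This proves the second assertion modulo $(p,a)$. It lifts to powers of this ideal because $p,a$ is a regular sequence in both rings.
\end{proof}

Let $C=R\{t\}[1/t]^\wedge$, and let $T=\Z_{p^2}^\times$ act on it by $t\mapsto\lambda t$. By Equation \ref{ta} and Lang's theorem, $\bar C$ is ind-\'etale Galois over $\kk[a_\bullet][1/a_0]$ with group $\Z_p^\times$. It is also Galois over $\kk[\Psi_\bullet][1/\Psi_0]$, with group the elements of $T$ of norm one. Being a domain, integral over $\kk[a_\bullet][1/a_0]$, it embeds into $\bar\bB^\square$.

Each $\gamma\in G$ multiplies $f^1$ by an element of $\Z_p^\times$, so it lifts to $B^\square$ after rescaling $\omega$ by an element of $T$. A lift with $t\mapsto\lambda t$ acts on symbols with values in $\bar C$ by
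\[(\lambda e)(\nu)=\lambda\big(e(\lambda^{-1-\phi}\nu)\big),\]
and every $\lambda\in T$ occurs.

Let $\cD$ be the $\kk[a_\bullet][1/a_0]$-module of locally constant symbols with values in $\bar C$ that are fixed by $\Z_p^\times$. For $e\in\cD$ the operator $t^\kappa D_e$ maps $\bar\bE$ to $\bar B^\square[1/u]$ and commutes with $G^1$. It determines $e$, because the $\binom\theta j$ are a basis of the differential operators. Set
\[\cD_\bN=\{e\in\cD\ |\ t^\kappa D_e(\bN)\subset\bar B^\square\}.\]
Every $e\in\cD$ is carried into $\cD_\bN$ by a power of $a_0$. Below, $\Hom$ refers to maps with open kernel.

\begin{lemma}\label{onto}
The map $e\mapsto D_e$ induces an isomorphism $\cD/\cD_\bN\simeq\Hom_{G^1}(\bN,\bar Q^\square)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lang} and Galois descent, it is enough to show that the $D_e$ span $\Hom(\bN,\bar Q^\square)$ over $\bar B^\square$. Their span contains $z\mapsto u^{-m}\partial z_+$ and $z\mapsto u^{-m}V\partial z_-$, for every $m$ and every differential operator $\partial$ on $\rho^{-\kappa}\kk((u))$. Indeed this can be checked after the faithfully flat extension $\bar B^\square[1/u]\to\bar\bB^\square$. There $\cD$ spans all locally constant symbols, by Galois descent for $\bar C$, and these include the functions $\binom\nu j$.

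On a bounded set, extraction of a given Laurent coefficient agrees modulo $u^{p^n}$ with a $\kk((u^{p^n}))$-linear map, for all large $n$. Such a map is a differential operator. The Laurent coefficients span the continuous dual of $\bN$, so we are done.
\end{proof}

\subsection{Translations}
Let $s$ be a variable with $\phi(s)=s^p$, and let $c\in R$. By Lemma \ref{lang}, the substitution $a\mapsto a+cs$ extends uniquely to a continuous automorphism $\tau_c$ of $B^\square[[s]]$ over $R[[s]]$ which commutes with $\phi$ and is trivial modulo $s$. It extends to $\bB^\square[[s]]$ and preserves $C[[s]]$. One has $\tau_c\tau_{c'}=\tau_{c+c'}$.

\begin{lemma}\label{trans}
1) On $\bI$ one has $\tau_c=\sum_j(\Xi_c-1)^j\binom\theta j$ for some $\Xi_c\in1+sC[[s]]$.

2) Let $c\in p^nR^\times$ with $n\geq1$, and put $S=s^{p^n}$. Modulo $(p,S^p)$, the map $\tau_c$ fixes $t_0,\dots,t_{n-1}$, and $\Xi_c=\exp(c't_0^{2p^n}S)$ for some $c'\in\kk^\times$.
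\end{lemma}

Here and below, exponentials in characteristic $p$ are truncated before degree $p$.

\begin{proof}
Since $\theta u$ is a unit, there is a unique $\Xi_c\in1+s\bB^\square[[s]]$ for which the formula in 1) holds on $u$. Both sides are continuous ring homomorphisms, trivial modulo $s$, so it then holds on $\bI$. With $L=\log\Xi_c$ we have $\tau_c^*\xi=\xi+dL$. By Equation \ref{psi}, the element $w=\tau_c\Psi-\Psi\in sC[[s]]$ equals $p^{-1}L^\phi-L$. Hence $L=-\sum_mp^{-m}w^{\phi^m}$, that is,
\[\Xi_c=\prod_j\operatorname{AH}(w_j)^{-1},\]
where $\operatorname{AH}$ is the Artin--Hasse series. This proves 1).

For 2) compute in the Witt vectors of $\bar C[s]/(S^p)$. There $cs=\Ver^n[c'S]$ and $(cs)^2=0$. As $\tau_c$ is trivial modulo $S$, it fixes the image of $\phi$. Equation \ref{ta} now gives $\tau_ct=t-t^{2-\phi}cs$. So $w=-t^2cs=\Ver^n[-c't_0^{2p^n}S]$, and 2) follows.
\end{proof}

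Composing $t^\kappa D_e$ with $\tau_c$ gives the operator $t^\kappa D_{\tau_ce}$, where
\[(\tau_ce)(\nu)=t^{-\kappa}\big(\tau_c(t^\kappa e_+(\nu))\,\Xi_c^\nu,\ \tau_c(t^\kappa e_-(\nu))\,\Xi_c^{p\nu}\big).\]
Write $\tau_1e=\sum_ms^m\partial^{[m]}e$. The maps $\partial^{[m]}$ preserve $\cD$ and $\cD_\bN$.

\subsection{Descent under $T$}
Let $\lambda_0\in T$ be a topological generator of the procyclic group $T/\Z_p^\times$.

\begin{lemma}\label{cob}
$(\lambda_0-1)\cD_\bN=\cD_\bN$.
\end{lemma}

\begin{proof}
For $n\geq1$ set $\sigma=\lambda_0^{(p^2-1)p^{n-1}}$ and $A=a_0^{p^n}$. Then $\sigma$ multiplies $a$ by an element of $1+p^nR^\times$. So a scalar multiple $X$ of $a_n$ satisfies $\sigma X=X+A$, and $\sigma\tau_1\sigma^{-1}=\tau_1\tau_c$ with $c\in p^nR^\times$.

Say that a symbol has {\it level $n$} if it is constant on cosets modulo $p^n$ and involves only $t_0^{\pm1},t_1,\dots,t_{n-1}$. Any symbol has level $n$ for all large $n$, and is then fixed by $\sigma$. Put $He=(c't_0^{2p^n}\nu e_+,0)$. Up to a scalar, $H$ is $a_0^{2(p^n-1)/(p-1)}$ times an operator which is independent of $n$ and invertible on the symbols with $e_-=0$. For $e$ of level $n$ and $j<p$, Lemma \ref{trans} and the identity $\tau_1A=A+S$ give
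\begin{equation}\label{rules}
\begin{aligned}
\sigma\,\partial^{[jp^n]}e&=\sum_{m\leq j}\partial^{[(j-m)p^n]}\frac{H^me}{m!},\\
A\,\partial^{[jp^n]}e&=\partial^{[jp^n]}(Ae)-\partial^{[(j-1)p^n]}e.
\end{aligned}
\end{equation}
Terms with negative indices are zero. Choose a ball $\bF_1=\{z\in\bF\ |\ |z|\leq\text{const}\}$ with $\bN\subset\bN':=\bF_1\oplus\bF_1$.

{\it Step 1. If $e\in\cD_{\bN'}$ and $e_-=0$, then $e\in(\sigma-1)\cD_{\bN'}$ for all large $n$.}

Let $\cK$ be the space of symbols of level $n$ in $\cD_{\bN'}$ with vanishing second component. The operators $A$ and $H$ preserve $\cK$ and commute. Let $J=(p+1)/2$. Comparing powers of $a_0$, we see that for large $n$
\begin{equation}\label{div}
Ae\in H\cK,\qquad H^Je\in A\cK.
\end{equation}
Let ${\mathcal P}=\bigoplus_{i+j<p}[i,j]\cK$ be a direct sum of copies of $\cK$. Map it to $\cD_{\bN'}$ by
\[[i,j]y\mapsto\frac{X^i}{i!}\partial^{[jp^n]}y.\]
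Let $d_1,d_2$ be the operators lowering $i,j$ by one. By Equation \ref{rules}, this map carries $\exp\nabla$ to $\sigma$, where $\nabla=(A-d_2)d_1+Hd_2$. Explicitly,
\[\nabla[i,j]y=[i-1,j]Ay-[i-1,j-1]y+[i,j-1]Hy.\]
The operators $\nabla$ and $\exp\nabla-1$ have the same image. Modulo this image,
\begin{align*}
[i,0]Ay&\equiv0&&(i+1<p),\\
[i,j]H^{i+1}y&\equiv0&&(i+j+1<p),\\
[i,0]y&\equiv[i,1]Ay+[i+1,0]Hy&&(i+2<p).
\end{align*}
The first and third relations come from $\nabla[i+1,0]y$ and $\nabla[i+1,1]y$. The second follows by induction on $i$ from $\nabla[i,j+1]H^iy$. Since $J+1<p$, Equation \ref{div} yields
\[[0,0]e\equiv[1,0]He\equiv\dots\equiv[J,0]H^Je\equiv0.\]

{\it Step 2. The same holds if $e\in\cD_{\bN'}$ and $e_+=0$.}

The $a_j$ form a $p$-basis of $\bar C$. Write $e_-=a_0^\kappa\sum_\mu a^\mu e_\mu^p$, a finite sum over monomials with exponents less than $p$. Let $z\mapsto\tilde z$ be the inverse of Frobenius on coefficients. It preserves $\bF_1$, commutes with the $\pi_\nu$, and satisfies $Vz=\tilde z^p$. Hence
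\[t^\kappa D_e(0,z)=\sum_\mu a^\mu\big(t^\kappa D_{(e_\mu,0)}(\tilde z,0)\big)^p.\]
The derivations $\partial/\partial a_j$ extend to $\bar B^\square$ and kill $p$-th powers. So $e\in\cD_{\bN'}$ if and only if all $(e_\mu,0)\in\cD_{\bN'}$. By Step 1 we can write $e_\mu=(\sigma-1)y_\mu$ with $(y_\mu,0)\in\cD_{\bN'}$, for an $n$ so large that $\sigma$ fixes the $a^\mu$. Then $e=(\sigma-1)(0,a_0^\kappa\sum a^\mu y_\mu^p)$.

{\it Step 3.} Let $e\in\cD_\bN$. For large $n$, Equation \ref{rules} gives
\[e=\partial^{[p^n]}(Ae)+(X+A)He-(\sigma-1)\big(X\partial^{[p^n]}e\big),\]
and the first two terms lie in $\cD_{\bN'}$. Steps 1 and 2 show that $\cD_{\bN'}\subset(\lambda_0-1)\cD_\bN$, because $\lambda_0-1$ divides every $\sigma-1$. The Lemma follows.
\end{proof}

\subsection{Removing denominators}
Consider the polynomial
\[\eta=x_0^{p^2(p-2)}\big(x_0^{p(p-1)}x_1-x_1^p\big)\in x_0\kk[x_\bullet].\]

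\begin{lemma}\label{eta}
One has $\eta(\nu x)=\eta(x)$ for $\nu\in\Z_p^\times$, and $\eta(\Psi)\in1+u\bar B$.
\end{lemma}

\begin{proof}
Let $\beta=x^{\phi-1}$ and $y=x_1/x_0^p$. Modulo $p$ we have $\beta_0=x_0^{p-1}$ and $\beta_1=\beta_0^p(y^p-y)$. So $\eta=-\beta_0^{p(p-1)}\beta_1$, which proves the invariance. For $x=\Psi$, Equation \ref{ta} gives
\[a^{1+\phi}=(\beta+p)(1+p/\beta^\phi).\]
Taking the first two Witt components, $\beta_0=a_0^{p+1}$ and $\beta_1+1+\beta_0^{-p(p-1)}\in\bar B^\square$. Multiplying by $\beta_0^{p(p-1)}$ gives $\eta(\Psi)\in1+u\bar B^\square$. Since $\eta(\Psi)\in\bar B[1/u]$, we conclude by Lemma \ref{lang}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{polar}]
By Lemma \ref{onto} the given map is induced by some $e\in\cD$. Since the map commutes with $G$, we have $(\lambda_0-1)e\in\cD_\bN$. By Lemma \ref{cob} we may modify $e$ by an element of $\cD_\bN$ so that it is fixed by $T$. Then $e(1)$ is fixed by the elements of norm one, so $e(\nu)=h(\nu\Psi)$ with $h\in\kk[x_\bullet][1/x_0]^2$. For large $m$ we have $\eta^{p^m}h\in(x_0\kk[x_\bullet])^2$. By Lemma \ref{eta} its operator is $\eta(\Psi)^{p^m}D_h$, and for large $m$ this induces the same map $\bN\to\bar Q$ as $D_h$.
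\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\bL$ be as in Proposition \ref{lattice} and $\bN=\bL/\varpi\bL$. We construct $h^{(m)}\in\cO\{x\}^2$, $m\geq1$, such that
\[h^{(m)}(0)=(1,0),\qquad h^{(m+1)}\equiv h^{(m)}\ \text{mod}\ \varpi^m,\qquad D_{h^{(m)}}(\bL)\subset\varpi^mQ.\]
By Lemma \ref{eta} we can take for $h^{(1)}$ a lift of $((1-\eta)^j,0)$, for any large $j$.

Suppose $h^{(m)}$ has been found. Since $Q$ is torsion free, $\varpi^{-m}D_{h^{(m)}}$ induces a map $\bN\to\bar Q$. By Lemma \ref{Dh} it is $G$-equivariant with open kernel. By Proposition \ref{polar} it is induced by $D_{\tilde h}$ for some $\tilde h\in\cO\{x\}^2$ with $\tilde h(0)=0$. Put $h^{(m+1)}=h^{(m)}-\varpi^m\tilde h$.

Let $h=\lim h^{(m)}$ and $g^\sharp=D_h(g,g)$. For every $P\in\cS$, the expansion $g^\sharp_P=D_h(\ell(P))$ vanishes in $Q$. So $g^\sharp\in\hat M(\kappa)$. Assertions 1 and 3 follow from Lemma \ref{Dh}. Assertion 2 holds because $h(0)=(1,0)$ and all $\delta^i\Psi$ vanish at $q'=q''=\dots=0$. Finally $g^\sharp\equiv(1-\eta(\Psi))^jg$ mod $\varpi$, and these reductions are linearly independent as $j$ varies. \qed

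\section{A converse, and the growth of the order}

The first result shows that Theorem \ref{main} produces all systems of eigenvalues in $\hat M(\kappa)$.

\begin{proposition}
After enlarging $\cO$, any $\delta$-eigenform $F\in\hat M(\kappa)$ has the eigenvalues of a depleted eigenform of weight $\kappa$.
\end{proposition}

\begin{proof}
By Equation \ref{psi}, $\Psi$ is a coordinate along the fibres of the first jet space of the Igusa tower. So $F=\sum_\mu F_\mu\,\mu(\Psi)$, where $\mu$ runs through the monomials in $x,\delta x,\dots$, and $F_\mu\in\cO\otimes\bV$ tends to $0$. For $i\geq0$ and $z\in R$ set
\[F_{i,z}=\sum_\mu\mu(z/\theta)(1-VU)U^iF_\mu.\]
As in Lemma \ref{Dh}, the map $F\mapsto F_{i,z}$ preserves weights and commutes with the $T(l)$. If $F$ has expansion $\sum c_n(\Psi)q^n$, then $F_{i,z}=\sum_{p\nmid n}c_{p^in}(z/n)q^n$.

If all $F_{i,z}$ vanish then $F=c_0(\Psi)$. Passing to a component under the scaling action of $\Z_p^\times$, we may assume $c_0(\nu x)=\psi(\nu)^{-1}c_0(x)$ with $\psi(\nu)^2=\nu^\kappa$. Then $T_l$ acts by $\psi(l)(1+l^{-1})$, as on the Eisenstein series $\sum_{p\nmid n}\psi(n)\sigma_{-1}(n)q^n$.

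Otherwise some $F_{i,z}$ is a nonzero eigenvector. It is holomorphic at the cusps. Indeed a nonzero polar part, scaled to be primitive, is finite modulo $\varpi$, and $T(l)$ multiplies its order by $l$ when $l\equiv1$ mod $N$.

In both cases, for some character $\epsilon$, the forms in $\bV(\kappa)$ killed by $U$ with this character and the given eigenvalues form a nonzero module. By $q$-expansion duality \cite[Chapter III]{gouvea}, it is the continuous dual of its completed Hecke algebra. This algebra is $\cO$-flat and topologically generated by the $T_l$ with $l\mid N$. So its local factors are quotients of power series rings in finitely many variables, and it has a point over a finite extension of $\cO$. Such a point is a depleted eigenform.
\end{proof}

\begin{proposition}
For every $r$ there is a depleted eigenform of weight $0$, over some $\cO$, whose eigenvalues do not occur in $\cO\otimes M^r(0)$.
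\end{proposition}

\begin{proof}
Put $u=py$ and $A=R[y,\dots,\delta^ry]^\wedge$. The group $G$ acts continuously on $A$, and an open subgroup $G'$ acts trivially on $\bar A$. Fix a prime $l\nmid N$ which is a primitive root modulo $p^2$. It acts on functions on the finite set $\cS/G'$ by an integer matrix. Let $\chi$ be the characteristic polynomial of this matrix.

Suppose $T(l)F=\lambda F$, with $F\neq0$ of order $r$ and weight $0$. Scale the nonzero family $(F_P)$ so that it lies in $\cO\otimes A$ and is not divisible by $\varpi$. Modulo $p$ it is a function on $\cS/G'$, and so $\chi(\lambda)\in p\cO$. This is impossible if $0<v_p(\lambda-l-1)<1/\deg\chi$.

Now let $\psi$ be a character of $\Z_p^\times$ of order $p^n$. Apply $\theta^{-1}$ to the weight $2$ Eisenstein series with characters $\psi,\psi^{-1}$, stabilized at the primes dividing $N$. This gives a depleted eigenform with $\lambda=l\psi(l)+\psi(l)^{-1}$. Here $v_p(\lambda-l-1)=1/(p^{n-1}(p-1))$, so it suffices to take $n$ large.
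\end{proof}

\end{document}
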